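\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorems*}{Main Theorems}

\newcommand{\of}{\subseteq}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFfin}{\mathrm{ZF}^{\neg\infty}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\F}{\mathcal{F}}

\title[Inclusion relations and the binary forest]{The inclusion relation of a countable model of set theory is given by a binary forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Kikuchi proved that the countable models of set theory, apart from two kinds of $\omega$-standard exceptions, share a single inclusion relation up to isomorphism, namely the countable saturated model of set-theoretic mereology. We give a short proof that needs no quantifier elimination, no description of types and no back-and-forth construction. One recursion places the objects of the model on the nodes of a fixed binary forest, so that the sets of the model become exactly the finite unions of cones, modulo finite differences. Saturation then follows by counting. With one tree in place of the forest, the same proof applies to class theory.
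\end{abstract}

\maketitle

\section{Introduction}

\noindent
If one forgets the membership relation of a model of set theory $\str{M,\in^M}$ and remembers only inclusion, what remains is a lattice $\str{M,\of^M}$. It is distributive and relatively complemented, it has a least element but no greatest, and there is an atom below each nonzero element. Following Hamkins and Kikuchi~\cite{HK16}, we refer to these axioms, in the language of the order, as \emph{set-theoretic mereology}. Its counterpart for classes, \emph{class-theoretic mereology}, is the theory of infinite atomic Boolean algebras.

In~\cite{HK17}, Hamkins and Kikuchi discovered that for countable models the lattice is almost always the same. Their proof starts from the quantifier elimination of~\cite[theorem~9]{HK16}, and from Tarski's in the case of classes. It describes every type by the sizes of the cells of a Venn diagram, realizes the types cell by cell, and finishes with the back-and-forth construction for saturated models. Since the conclusion is so simple, one may ask for a shorter route.

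\begin{question}\label{q}
Can one construct the isomorphism directly, and prove saturation as well, without determining what the formulas of mereology express?
\end{question}

We shall do both, obtaining all four of their main theorems. Call a model of set theory \emph{exceptional} if it is $\omega$-standard and either has no infinite set or has an \emph{amorphous} set, an infinite set admitting no partition into two infinite sets.

\begin{maintheorems*}[Hamkins and Kikuchi]\
\begin{enumerate}
\item Any two countable models of $\ZFC$ have isomorphic inclusion relations.
\item That same inclusion relation occurs in every countable nonexceptional model of Kripke-Platek set theory $\KP$ or of finite set theory $\ZFfin$.
\item A structure is the inclusion relation of one of these models if and only if it is a countable saturated model of set-theoretic mereology.
\item Any two countable models of G\"odel-Bernays set theory $\GBC$ have isomorphic inclusion relations, their common isomorphism type being that of the countable saturated infinite atomic Boolean algebra.
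\end{enumerate}
\end{maintheorems*}

Our argument runs in the opposite direction from theirs. Theorem~\ref{forest} identifies every countable lattice of the relevant kind with an explicit family of subsets of a binary forest. The idea is to split the universe repeatedly into infinite pieces, leaving the least point of each piece behind as the label of a node. Statements (1) and (2) follow with no mention of types (corollary~\ref{iso}). Uniqueness then forces all types to be realized in one countable model, and this gives saturation (theorem~\ref{sat}), statement (3) (corollary~\ref{which}) and statement (4) (theorem~\ref{classes}). The completeness of the two mereological theories, which is an input to the original proof, comes out as a by-product. From model theory we quote only general existence theorems that hold for arbitrary theories.

Several ingredients are older. The two splitting conditions below, and the idea of verifying them with nonstandard finite sets, come from~\cite[theorems~4 and~5]{HK17}. For Boolean algebras, the uniqueness implied by theorem~\ref{forest} is classical: its Stone dual is the uniqueness of the metrizable compactification of $\omega$ with Cantor remainder, due to Pe\l czy\'nski~\cite{Pel65}. Trees of partitions are familiar from the usual proof of Brouwer's characterization of the Cantor set, and algebras generated by trees are treated in~\cite{Kop89,Gon97}. The closest alternative argument is the back-and-forth analysis of atomic Boolean algebras, as presented by Derakhshan and Macintyre~\cite[section~2]{DM13}, which could be adapted to replace the syntactic quantifier elimination. There one maintains an isomorphism of finite subalgebras preserving the number of atoms below each element, and extends it by cases on the sizes of the new cells. Here we work in one structure, every piece is infinite, and no sizes have to be matched. For further work on inclusion in weak set and class theories, see McKenzie~\cite{McK20}.

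\section{The forest representation of mereology}

By a \emph{ring} on an infinite set $X$ we mean a family $R$ of subsets of $X$ that contains the finite subsets and is closed under union and difference, hence also under intersection. Ordered by inclusion, $R$ is a model of class-theoretic mereology if $X\in R$, and of set-theoretic mereology otherwise.

Conversely, every model of either theory is isomorphic to a ring, by the usual map sending an element to the set of atoms below it. Indeed, by distributivity an atom below $a\vee b$ is below $a$ or $b$, so the map respects joins as well as meets and zero, and therefore relative complements. It is an order embedding because if $a\not\leq b$, then $a-b$ has an atom below it. There are infinitely many atoms because the lattice is infinite. So we may regard all these models as rings.

Let us say that a ring $R$ on $X$ is \emph{splitting} if
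\begin{enumerate}
\item[(S1)] each infinite member of $R$ can be partitioned into two infinite members of $R$, and
\item[(S2)] in case $X\notin R$, each member of $R$ is disjoint from some infinite member of $R$.
\end{enumerate}

For $\kappa=1$ or $\kappa=\omega$, consider the forest $\kappa\times 2^{<\omega}$, consisting of $\kappa$ copies of the infinite binary tree. The roots have height $0$, and each node $s$ has two children $s0$ and $s1$. The \emph{cone} $C_s$ consists of $s$ and all its descendants. Let $\F_\kappa$ be the family of those sets of nodes that differ finitely from a finite, possibly empty, union of cones.

\begin{theorem}\label{forest}
Suppose that $R$ is a countable splitting ring on $X$. Let $\kappa=1$ if $X\in R$, and $\kappa=\omega$ otherwise. Then there is a bijection $p:\kappa\times2^{<\omega}\to X$ carrying $\F_\kappa$ onto $R$. In particular, $\str{R,\of}\cong\str{\F_\kappa,\of}$.
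\end{theorem}

\begin{proof}
Enumerate $R$ as $a_0,a_1,\ldots$. Since $R$ contains the singletons, $X$ is countable, and we may assume $X=\omega$. We assign an infinite set $u_s\in R$ to each node $s$.

If $X\in R$, assign $X$ to the only root. Otherwise, assign $(a_i-b)\cup w$ to the $i$th root, where $b$ is the union of the sets at the earlier roots and $w\in R$ is an infinite set disjoint from $b$, given by (S2). In both cases the sets at the roots are disjoint, and each $a_n$ is covered by finitely many of them. In particular, they partition $X$.

Given $u_s$, where $s$ has height $n$, label $s$ with
\[p(s)=\min u_s,\]
and partition the remainder $v=u_s-\{p(s)\}$ into infinite sets $u_{s0},u_{s1}\in R$. Use $v\cap a_n$ and $v-a_n$ if both are infinite, and otherwise use any partition given by (S1). Either way, each of the two pieces is, up to finitely many points, contained in $a_n$ or disjoint from $a_n$.
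\[
\begin{tikzpicture}[every node/.style={scale=.85}]
\draw (-1.3,.7) -- (0,0) -- (1.3,.7);
\draw[fill=blue!10] (-2.3,2) -- (-1.3,.7) -- (-.3,2);
\draw[fill=yellow!25] (.3,2) -- (1.3,.7) -- (2.3,2);
\fill (0,0) circle (1.6pt);
\node at (0,-.35) {$p(s)=\min u_s$};
\node at (-1.3,1.55) {$u_{s0}$};
\node at (1.3,1.55) {$u_{s1}$};
\end{tikzpicture}
\]

The labels are distinct, since incomparable nodes have disjoint sets and a label is never passed on to a descendant. We claim that $p[C_s]=u_s$. Clearly $p[C_s]\of u_s$. A number $x\in u_s$ that labels no node of $C_s$ would be passed on forever along some branch, and the labels on that branch would be infinitely many distinct numbers less than $x$, which is impossible. This proves the claim. Applying it to the roots, we see that $p$ is a bijection.

Now identify each node with its label. Every cone $C_s=u_s$ is in $R$, and so $\F_\kappa\of R$. Conversely, $a_n$ lies within finitely many trees. Apart from finitely many nodes, those trees are made up of finitely many cones starting at height $n+1$, each almost contained in $a_n$ or almost disjoint from it. So $a_n\in\F_\kappa$.
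\end{proof}

\section{Inclusion relations of models of set theory}

Let us check that theorem~\ref{forest} applies to models of set theory. The only axioms we use are extensionality, foundation, empty set, pairing, union, Cartesian products, $\Delta_0$-separation and $\Sigma_1$-induction on the natural numbers, and from now on a \emph{model of set theory} is any model of these. They are provable in $\ZF$, in $\KP$ with its usual foundation scheme~\cite[chapter~I]{Bar75}, and in $\ZFfin$, which is $\ZF$ with the axiom of infinity replaced by its negation.

Identifying each $a\in M$ with $\{x\in M\mid x\in^M a\}$ turns $\str{M,\of^M}$ into a ring on $M$. By foundation there is no universal set, and so this is a model of set-theoretic mereology. Note that the word \emph{infinite} in (S1) and (S2) is meant externally, so that a nonstandard natural number counts as infinite.

\begin{theorem}\label{sets}
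The inclusion relation of any nonexceptional model of set theory $\str{M,\in^M}$ is splitting.
\end{theorem}

\begin{proof}
If $M$ is $\omega$-standard, then internal and external finiteness agree. Being nonexceptional then says exactly that $M$ has an infinite set and that (S1) holds.

If $M$ is $\omega$-nonstandard, then any nonstandard number is an infinite set. For (S1), suppose that $u$ is infinite. The $\Sigma_1$ assertion that there are injections $f,g:n\to u$ with disjoint ranges holds in $M$ for every standard $n$. By induction in $M$ it cannot hold for the standard $n$ alone. Take such $f$ and $g$ for a nonstandard $n$. The range of $f$ and its complement in $u$ are then both infinite.

In either case $M$ has an infinite set $w$. For any $a\in M$, the product $\{a\}\times w$ is infinite, and it is disjoint from $a$, since $a\in\{a\}\in\str{a,y}\in a$ would violate foundation. This gives (S2).
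\end{proof}

The proof of statements (1) and (2) is now at hand.

\begin{corollary}\label{iso}
If $\str{M,\in^M}$ is a countable nonexceptional model of set theory, then $\str{M,\of^M}\cong\str{\F_\omega,\of}$. This includes every countable model of $\ZFC$.
\end{corollary}

\begin{proof}
Combine theorems~\ref{forest} and~\ref{sets}. No model of $\ZFC$ is exceptional, since $\ZFC$ proves that $\omega$ exists and that every infinite set contains a copy of $\omega$, whose even part splits it.
\end{proof}

\section{Saturation in the models of mereology}

We turn to saturation. Besides compactness and the downward L\"owenheim-Skolem theorem, we use two textbook facts, each proved by realizing types along an elementary chain; see~\cite[sections~2.3 and~5.1]{CK90}.
\begin{itemize}
\item Every structure has an $\omega$-saturated elementary extension.
\item (Vaught~\cite{Vau61}) A complete theory in a countable language, with only countably many complete $n$-types for each $n$, has a countable $\omega$-saturated model.
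\end{itemize}
For countable models, \emph{saturated} means $\omega$-saturated. The easy first paragraph of the next proof is as in~\cite[theorem~4]{HK17}; the rest replaces the analysis of types.

\begin{theorem}\label{sat}
Let $T$ be set-theoretic mereology and $\kappa=\omega$, or class-theoretic mereology and $\kappa=1$. Then $T$ is complete, and $\F_\kappa$ is its unique countable saturated model up to isomorphism. A model of $T$ of any size is $\omega$-saturated if and only if it is splitting.
\end{theorem}

\begin{proof}
That an element is infinite is expressed by the formulas saying, for each $k$, that there are at least $k$ atoms below it. For infinite $u$, the type saying that $u\cap x$ and $u-x$ are infinite is finitely realized, by large finite subsets of $u$. If there is no greatest element, then every $a$ omits infinitely many atoms, and so the type saying that $x-a$ is infinite is finitely realized too. Thus $\omega$-saturated models are splitting.

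Next we observe:
\begin{itemize}
\item[$(*)$] Every finite tuple in a splitting model of $T$ lies in an elementary submodel isomorphic to $\F_\kappa$.
\end{itemize}
To see this, add a predicate for the infinite elements, so that (S1) and (S2) become first-order sentences, and take a countable elementary submodel of the expansion containing the tuple. The predicate still marks exactly the infinite elements, since having at least $k$ atoms is a first-order property. So the submodel is splitting, and theorem~\ref{forest} applies.

Now take any finite tuple in any model of $T$, pass to an $\omega$-saturated elementary extension, and apply $(*)$. We find that the model is elementarily equivalent to $\F_\kappa$ and that the type of the tuple is realized in $\F_\kappa$. So $T$, which is plainly consistent, is complete, and it has only countably many types because $\F_\kappa$ is countable. By Vaught's theorem it has a countable saturated model. Any such model is splitting, and hence isomorphic to $\F_\kappa$ by theorem~\ref{forest}.

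Finally, in an arbitrary splitting model, the finitely many parameters of a type lie by $(*)$ in a saturated elementary submodel, where the type is realized.
\end{proof}

Statement (3) follows, and as in~\cite{HK17} one may prescribe the set theory.

\begin{corollary}\label{which}
Let $S$ be any consistent theory in the language of set theory that proves the axioms listed above. A structure is the inclusion relation of a countable nonexceptional model of $S$ if and only if it is a countable saturated model of set-theoretic mereology.
\end{corollary}

\begin{proof}
Every such inclusion relation is saturated, by corollary~\ref{iso} and theorem~\ref{sat}. Conversely, by compactness $S$ has a countable $\omega$-nonstandard model $N$, which is nonexceptional. Any countable saturated model of set-theoretic mereology is isomorphic to $\F_\omega$, and hence to $\str{N,\of^N}$. Transferring $\in^N$ along this isomorphism gives a model of $S$ with exactly the given order as its inclusion relation.
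\end{proof}

\section{Inclusion relations of models of class theory}

The case of classes requires just one more verification of (S1). We treat class theories as one-sorted, so that $\str{M,\of^M}$ consists of all the classes of $M$. Let $\GB$ denote G\"odel-Bernays set theory without choice. The sets of a model of $\GB$ form a model of $\ZF$.

\begin{theorem}\label{classes}
Suppose that $\str{M,\in^M}$ is a model of $\GB$ whose sets form a nonexceptional model, as they do in every model of $\GBC$ or of Kelley-Morse set theory with choice. Then $\str{M,\of^M}$ is an $\omega$-saturated infinite atomic Boolean algebra. If $M$ is countable, then $\str{M,\of^M}\cong\str{\F_1,\of}$.
\end{theorem}

\begin{proof}
The classes of $M$ form a ring on the collection $X$ of sets of $M$, and $X$ itself belongs to the ring. By theorems~\ref{forest} and~\ref{sat}, it suffices to verify (S1).

Every infinite class $A$ contains an infinite set $u$. This is trivial if $A$ is a set. Otherwise, working in $M$, let $\alpha_n$ be least such that $A\cap V_{\alpha_n}$ has at least $n$ elements, use replacement to form $\alpha=\sup_{n<\omega}\alpha_n$, and let $u=A\cap V_\alpha$. By theorem~\ref{sets}, there is a set $x\of u$ with $x$ and $u-x$ both infinite. Then $x$ and $A-x$ partition $A$ into two infinite classes.
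\end{proof}

By theorem~\ref{sat}, $\F_1$ is the unique countable saturated infinite atomic Boolean algebra. This establishes statement (4) and completes the proof of the main theorems.

\end{document}
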